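\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nc}{\neg\mathrm{Contains}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Reg}{\Phi_{\mathcal{L}}}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}

\title{Systems of Negated String Containments are NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

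\begin{document}
\maketitle

\begin{abstract}
Havlena, He\v{c}ko, Hol\'ik, and Leng\'al proved that one not-contains
constraint over variables restricted by regular languages can be decided in
\textsc{ExpSpace}. They left open the cases of several such constraints and of
length constraints, as well as membership in NP. We settle all three
questions: satisfiability of an arbitrary conjunction of not-contains
constraints, together with linear arithmetic over lengths and one
nondeterministic automaton per variable, is NP-complete. The bound persists
under the addition of disequalities and the other position constraints, and
decidability persists under the addition of chain-free word equations.
\end{abstract}

\section{Introduction}

A program that tests whether one string occurs in another has a branch on
which the test fails. To analyse that branch, a string solver must handle the
constraint $\nc(\N,\Hs)$. Here the \emph{needle} $\N$ and the \emph{haystack}
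$\Hs$ are concatenations of letters and variables, and the constraint says that
the value of $\N$ is not a factor of the value of $\Hs$. It quantifies
universally over all placements of the needle, so the methods developed for
word equations do not apply to it directly.

The first exact procedures were restricted to \emph{flat} languages, i.e.,
finite unions of languages $u_0v_1^*u_1\cdots v_r^*u_r$. Abdulla et
al.~\cite{notsubstring} studied the constraint under this restriction. Chen et
al.~\cite{position} gave a \textsc{NExpTime} procedure for flat languages and
proved that already one constraint is NP-hard. They also showed that
disequalities and the other \emph{existential} position constraints, combined
with regular and length constraints, are in NP. The closest work to this paper
is that of Havlena, He\v{c}ko, Hol\'ik, and Leng\'al~\cite{source}, who removed
the flatness assumption. They proved that a \emph{single} $\nc$ constraint with
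arbitrary regular constraints and \emph{no} length constraints is in
\textsc{ExpSpace}. They asked about several $\nc$ constraints and about
combinations with lengths and disequalities, and they suggested that their
problem might belong to NP. We are not aware of later progress on these
questions.

Both restrictions matter in their proof. A variable that occurs only in the
needle is made so long that the needle does not fit, and a non-flat variable
that occurs on both sides is given a value much longer than everything else.
In a conjunction, a variable may occur only in the needle of one constraint and
only in the haystack of another. A length constraint may forbid making it
longer at all.

In this paper, we prove that satisfiability of
\begin{equation}\label{eq:system}
  \bigwedge_{i=1}^{m}\nc(\N_i,\Hs_i)\;\land\;\Reg\;\land\;\Psi
\end{equation}
is \emph{NP-complete} (Theorem~\ref{thm:main}). The number $m$ is a part of the
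input, $\Reg$ constrains each variable by an arbitrary nondeterministic
automaton, and $\Psi$ is a quantifier-free formula of linear integer arithmetic
over the lengths of the variables. As a consequence, the whole
monadic-position problem posed in~\cite{position} is NP-complete
(Theorem~\ref{thm:position}).

The proof shows that a satisfiable formula has a model of at most exponential
length that is generated by a grammar of polynomial size. It draws on several
earlier ideas. From~\cite{source} we take the plan of reducing to the flat case
and the idea that a word composed of two non-commuting loops can play the role
of a fresh letter. The description of flat instances in Presburger arithmetic
is from~\cite{notsubstring,position}. Guessing a compressed solution is the
approach of Plandowski and Rytter to word equations~\cite{pr}, and we measure
compressibility by counting factors, as in~\cite{rrrs,knp}. Our contribution
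consists of two transformations of models, one producing flat values and the
other compressible ones. Each of them treats all constraints simultaneously and
preserves the length of every variable exactly.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words.}
Let $\Sigma$ be a finite alphabet. We write $w[j]$ for the $j$-th letter of a
word $w$, counting from~$1$, and $\epsilon$ for the empty word. A
\emph{factor} is a contiguous subword. The \emph{content} of an interval of
positions is the factor found there. For a set $F$ of words, $\Pref(F)$ and
$\Fac(F)$ are the sets of prefixes and of factors of its members; both contain
$\epsilon$ even if $F=\emptyset$. Logarithms are binary.

A number $p\ge1$ is a \emph{period} of $w$ if $w[j]=w[j+p]$ whenever both
positions exist. In particular, every word of length at most $p$ has the period
$p$. A word is \emph{$(r,p)$-flat} if it is a concatenation of at most $r$
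words, called \emph{pieces}, each of which has a period at most $p$. An
occurrence of a factor lies inside a piece or covers the last position of a
piece, which gives the following bound.

\begin{fact}\label{fact:flat}
An $(r,p)$-flat word has at most $r(p+k)$ distinct factors of length $k$.
\end{fact}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with
one rule for each nonterminal. It generates exactly one word.

\paragraph{Automata.}
All automata are nondeterministic finite automata (NFAs) without
$\epsilon$-transitions. A \emph{run} is any sequence of consecutive
transitions. It is a \emph{simple path} if no state repeats in it. It is a
\emph{simple cycle} if it is non-empty, ends where it starts, and has no other
repetition. A \emph{loop at $q$} is a word read by a run from $q$ to $q$. A
strongly connected component (SCC) is \emph{nontrivial} if it contains a
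transition.

\paragraph{Systems of $\nc$ constraints.}
Let $\X$ be a finite set of string variables. A \emph{term} is a word over
$\Sigma\cup\X$. An \emph{assignment} $\sigma\colon\X\to\Sigma^*$ extends to
terms as the morphism that fixes letters. A \emph{system} is a formula
$\varphi$ of the form~\eqref{eq:system}, where $\N_i$ and $\Hs_i$ are terms,
$\Reg$ gives one NFA $\A_x$ for every $x\in\X$, and $\Psi$ is a Boolean
combination of linear inequalities over the lengths $|x|$ and further integer
variables. Coefficients are written in binary. The assignment $\sigma$ is a
\emph{model} of $\varphi$ if
\begin{itemize}
\item $\sigma(\N_i)$ is not a factor of $\sigma(\Hs_i)$, for every $i$,
\item $\A_x$ accepts $\sigma(x)$, for every $x$, and
\item $\Psi$ holds for the lengths $|\sigma(x)|$ and some values of the integer
variables.
\end{itemize}

\begin{theorem}[{\cite[Theorem~7.5]{position}}]\label{thm:hard}
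Satisfiability of systems is NP-hard, even for $m=1$ and $\Psi=\mathit{true}$.
\end{theorem}

We fix a system $\varphi$ and an upper bound $n$ on the length of its encoding.
Thus $n$ bounds $m$, $|\X|$, the total length of all terms, and the number of
states of each $\A_x$. We may and do assume that $n$ exceeds a sufficiently
large absolute constant.

\subsection{Cells and Pinned Offsets}

Two assignments are \emph{length-equivalent} if they give every variable values
of the same length. A \emph{cell} of $\sigma$ is a pair $(x,j)$ with
$1\le j\le|\sigma(x)|$. For a term $t$, every occurrence of $x$ in $t$ gives a
\emph{copy} in $\sigma(t)$ of each cell, and of each interval of cells, of $x$.
Length-equivalent assignments have the same cells and the same copies.

An \emph{offset} of the $i$-th constraint is an integer $o$ with
$0\le o\le|\sigma(\Hs_i)|-|\sigma(\N_i)|$. If $\sigma$ is a model, then every
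offset has a \emph{conflict}, i.e., a position $j$ with
$\sigma(\N_i)[j]\ne\sigma(\Hs_i)[o+j]$. To \emph{pin} the offset means to
choose one conflict and to mark as \emph{pinned} the at most two cells whose
copies take part in it.

\begin{fact}\label{fact:pin}
Let $\sigma'$ be length-equivalent to a model $\sigma$ and agree with it on the
pinned cells. Then $\sigma'(\N_i)$ does not occur in $\sigma'(\Hs_i)$ at any
pinned offset of the $i$-th constraint.
\end{fact}

\subsection{Auxiliary Lemmas}

We use the following three known results.

\begin{lemma}[Fine and Wilf, see \cite{lothaire}]\label{lem:fw}
If $w$ has periods $p$ and $p'$ and $|w|\ge p+p'-\gcd(p,p')$, then $w$ has the
period $\gcd(p,p')$.
\end{lemma}

In this situation, every word that contains $w$ and has the period $p$ also has
the period $\gcd(p,p')$, because $w$ covers a full period of that word.

\begin{lemma}[{\cite[Theorem~17.1]{schrijver}}]\label{lem:ilp}
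Consider finitely many linear inequalities in $D$ unknowns whose coefficients
and constants are integers of absolute value at most $B\ge1$. If they have an
integer solution, then they have one with entries of absolute value at most
$(D+1)\,(D+1)!\,B^{D+1}$, regardless of the number of inequalities.
\end{lemma}

\begin{lemma}\label{lem:slp}
\textup{(a)} If a non-empty word $w$ has at most $\delta k$ distinct factors of
length $k$ for every $k\ge1$, then it has an SLP of size
$O(\delta\log^2(2|w|))$ \textup{(\cite[Section~2]{knp}, based on
\cite{rrrs})}.
\textup{(b)} Given SLPs for $u$ and $w$, one can decide in polynomial time
whether $u$ is a factor of $w$ \textup{\cite{krs,jez}}.
\end{lemma}

The next three lemmas are obtained by standard arguments. Their proofs are in
Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:local}
If every factor of $w$ of length $2E$ has a period at most $E$, then $w$ has a
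period at most $2E$.
\end{lemma}

\begin{lemma}\label{lem:loops}
Let $q$ be a state in a nontrivial SCC $C$ of an NFA with at most $M$ states,
and let $G$ be the set of non-empty loops at $q$ shorter than $2M$.
\begin{enumerate}
\item[\textup{(a)}] The greatest common divisor of the lengths of the words in
$G$ divides the length of every loop at $q$.
\item[\textup{(b)}] If some word read inside $C$ has no period at most $M$,
then there are two distinct loops at $q$ of the same length, smaller than $4M$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:run}
For every run of an NFA with at most $M$ states, there is a run with the same
endpoints and the same length of the form
$\pi_0\,\gamma_1^{e_1}\pi_1\cdots\gamma_r^{e_r}\pi_r$, where the $\pi_j$ are
simple paths, the $\gamma_j$ are simple cycles, and $r\le1+2\log M$.
\end{lemma}

\section{Overview}

An NP procedure cannot write a model down explicitly. If all variables range
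over $a^*$, then $\nc(x_{j+1},x_jx_j)$ says that $|x_{j+1}|>2|x_j|$, and a chain
of such constraints has only exponentially long models. We therefore transform
an arbitrary model into one with a short description, in three steps.

\begin{enumerate}
\item \emph{Flattening} (Section~\ref{sec:flatten}). Without changing any
length, we make every value a concatenation of polynomially many pieces with at
most exponential periods. A gap in the lengths separates short needles from
long ones. Short needles are built into the automata. Long needles are excluded
by filling the non-periodic parts of the values with suitably chosen loops.

\item \emph{Shortening} (Section~\ref{sec:short}). We treat the lengths of the
pieces as unknowns. The system becomes a Boolean combination of linear
inequalities, and a small solution gives a model of at most exponential length.

\item \emph{Compressing} (Section~\ref{sec:compress}). The words repeated in the
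pieces may still be exponentially long and incompressible. Again without
changing any length, we reduce the number of distinct factors. Values with few
factors are kept. In each of the other values we keep one minimal factor of
high complexity, which leaves only a few offsets at which a needle containing
it could occur, and we simplify the rest.
\end{enumerate}

The first and the third step both use the automata of the next section.

\section{Avoidance Automata}\label{sec:avoid}

Let $\A$ be an NFA with at most $n$ states, let $K\ge1$, and let $F$ be a set
of at most $n$ non-empty words of length at most $K$. Write $\ls(w)$ for the
longest suffix of $w$ that belongs to $\Pref(F)$. Then
$\ls(wa)=\ls(\ls(w)a)$, and every suffix of $w$ in $\Pref(F)$ is a suffix of
$\ls(w)$. We take the product of $\A$ with the Aho--Corasick
automaton~\cite{ac} of $F$.

\begin{definition}[Avoidance automaton]
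The states of $\A^F$ are the pairs $(q,p)$ where $q$ is a state of $\A$ and
$p\in\Pref(F)$ has no suffix in $F$. For every $a$-transition of $\A$ from $q$
to $q'$, there is an $a$-transition from $(q,p)$ to $(q',\ls(pa))$, provided
that both pairs are states. The state $(q,p)$ is initial if $q$ is initial and
$p=\epsilon$, and final if $q$ is final. Its \emph{depth} is $|p|$.
\end{definition}

A word $w$ leads from $(q,\epsilon)$ to $(q',p)$ iff it leads from $q$ to $q'$
in $\A$, has no factor in $F$, and satisfies $\ls(w)=p$. For every $k\ge1$,
\begin{equation}\label{eq:depth}
  \text{at most $n^2k$ states of $\A^F$ have depth smaller than $k$.}
\end{equation}
In particular, $\A^F$ has at most $M=n^2K$ states. This number will be
exponential in $n$, so it matters that the next two lemmas depend only on its
logarithm.

\begin{lemma}\label{lem:scc}
$\A^F$ has at most $7n^2(1+\log M)$ nontrivial SCCs.
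\end{lemma}

\begin{proof}
Choose a simple cycle in each nontrivial SCC. These cycles are pairwise
disjoint. Call a cycle of length $\ell$ \emph{shallow} if all its states have
depth smaller than $3\ell$. A shallow cycle with $2^j\le\ell<2^{j+1}$ uses at
least $2^j$ states of depth smaller than $6\cdot2^j$. By~\eqref{eq:depth}, there
are at most $6n^2$ such cycles for each $j$, and so at most $6n^2(1+\log M)$
shallow cycles.

On any other cycle, of length $\ell$, choose a state $(q,p)$ of maximal depth,
so that $|p|\ge3\ell$. Let $u$ be the word read around the cycle from this
state. Since $p=\ls(pu^e)$ for all $e$, the word $p$ is a suffix of a power of
$u$. Hence $p\,u[1]$ has the period $\ell$. By the maximality of the depth,
$p\,u[1]\notin\Pref(F)$. So if $p$ is a prefix of $f\in F$, then it is the
longest prefix of $f$ with the period $\ell$.

Suppose that two prefixes $p,p'$ of the same $f$ arise in this way from cycles
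of lengths $\ell,\ell'$, and that $|p|<|p'|\le2|p|$. Then
$\ell+\ell'\le|p|$, and $p$ has both periods. By Lemma~\ref{lem:fw} and the
remark after it, $p'$ has the period $\gcd(\ell,\ell')$, and thus the period
$\ell$. This contradicts the maximality of $p$. Each $f$ therefore has at most
$1+\log K$ such prefixes, and at most $n^2(1+\log K)$ cycles are not shallow.
\end{proof}

The second lemma replaces a word by a simple word of the same length that is at
least as good in every context. The quantification over contexts is needed
because a variable may occur many times.

\begin{lemma}\label{lem:replace}
Let $w$ have no factor in $F$ and lead from $q$ to $q'$ in $\A$. There is a
word $w'$ with $|w'|=|w|$, leading from $q$ to $q'$ in $\A$, such that
\begin{enumerate}
\item[\textup{(a)}] for all words $s,t$ and all $f\in F$, if $f$ is a factor of
$sw't$, then it is a factor of $swt$, and
\item[\textup{(b)}] for every $k\ge1$, at most $15n^2k\log M$ distinct factors
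of $w'$ of length $k$ lie outside $\Fac(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w\in\Fac(F)$, take $w'=w$. Otherwise write $w=uav$, where $a$ is a letter
and $ua$ is the shortest prefix of $w$ outside $\Fac(F)$. Take a run of $\A^F$
over $w$ from $(q,\epsilon)$ to $(q',\ls(w))$, and apply Lemma~\ref{lem:run} to
the part that reads $v$. Let the new part
$\pi_0\gamma_1^{e_1}\cdots\gamma_r^{e_r}\pi_r$ read $v'$, and put $w'=uav'$.
Then $w'$ has no factor in $F$, and $\ls(w')=\ls(w)$.

(a) Consider an occurrence of $f$ in $sw't$. If it starts in $s$, then it
cannot cover $ua$, so it lies in $su$. If it starts in $w'$, then it ends in
$t$. Its part in $w'$ is then a suffix of $w'$ in $\Pref(F)$, hence a suffix of
$\ls(w')=\ls(w)$ and of $w$. In the remaining case it lies in $t$. In all cases,
$f$ occurs in $swt$.

(b) Cut $w'$ into $2r+3$ parts: $u$, $a$, and the words read by the $\pi_j$ and
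the $\gamma_j^{e_j}$. At most $(2r+2)k$ intervals of length $k$ cover the last
position of one of the first $2r+2$ parts. Intervals inside $u$ have contents in
$\Fac(F)$. Every other interval lies inside one of the last $2r+1$ parts.
Within one such part, the content of the interval is determined by the state in
which it ends. If this state is $(q'',p)$ with $|p|\ge k$, then the content is
a suffix of $p$ and belongs to $\Fac(F)$. By~\eqref{eq:depth}, the number of
contents outside $\Fac(F)$ is at most
$(2r+2)k+(2r+1)n^2k\le(4r+3)n^2k\le15n^2k\log M$.
\end{proof}

\section{Flattening a Model}\label{sec:flatten}

\begin{theorem}\label{thm:flatten}
Every model of $\varphi$ is length-equivalent to a model in which the value of
every variable is $(n^5,n^{13n})$-flat.
\end{theorem}

Fix a model $\sigma$. We first locate the parts of its values that prevent
flatness. We then rewrite them, and finally check that the result is a model.

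\subsection{Locating the Cores}

There are at most $n$ needles, so one of the intervals $(n^{6j},n^{6j+6}]$ with
$0\le j\le n$ contains none of the lengths $|\sigma(\N_i)|$. For such a $j$, put
\[
  K=n^{6j},\qquad M=n^2K,\qquad E=n^3M .
\]
Every needle is then \emph{short}, with $|\sigma(\N_i)|\le K$, or \emph{long},
with $|\sigma(\N_i)|>nE\ge3E$. Since $n$ is large and
$n^5\le E\le n^{6n+5}$, we have
\begin{equation}\label{eq:large}
  E^2\le n^{13n}\qquad\text{and}\qquad 3n^{12}E^2<2^{n^2}.
\end{equation}

For $x\in\X$, let $F_x$ consist of the words $\sigma(\N_i)$ such that $\N_i$ is
short and $x$ occurs in $\Hs_i$. As $\sigma$ is a model, these words are
non-empty and none of them occurs in $\sigma(x)$. So the automaton
$\B_x=\A_x^{F_x}$, which has at most $M$ states, accepts $\sigma(x)$. Fix an
accepting run. It associates a transition with every cell of $x$.

An offset of the $i$-th constraint is \emph{diagonal} if it aligns the start of
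an occurrence of a variable in $\N_i$ with the start of an occurrence of the
same variable in $\Hs_i$. Pin all diagonal offsets of all constraints. This
pins at most $2n^2$ cells.

A \emph{stretch} is a maximal interval of cells of one variable that are not
pinned and whose transitions lie inside SCCs. A stretch is read inside a single
SCC. A run never returns to an SCC that it has left, so by
Lemma~\ref{lem:scc} a variable has at most $7n^2(1+\log M)+2n^2\le n^4$
stretches. At most $M+2n^2\le E$ of its cells lie outside stretches.

\begin{definition}[Core]
An interval of $2E$ cells is \emph{irregular} if its content has no period at
most $E$. Suppose that a stretch contains irregular intervals, and that at
least $E^2$ cells lie strictly between the first and the last of them. These
cells form the \emph{core} of the stretch, and the two irregular intervals are
the \emph{guards} of the core. Other stretches have no core.
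\end{definition}

\begin{lemma}\label{lem:outside}
If the content of every core is replaced by a $(3,E^2)$-flat word, then the
value of every variable becomes $(n^5,E^2)$-flat.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, a stretch with no irregular interval has a period at
most $2E$. In any other stretch, the same holds for the part before the first
irregular interval and for the part after the last one. What remains of the
stretch either is shorter than $E^2+4E\le2E^2$ or consists of a core and its two
guards. So every stretch gives at most seven pieces with periods at most $E^2$.
The cells outside stretches give at most $n^4+1$ further pieces, and
$8n^4+1\le n^5$.
\end{proof}

Call a needle \emph{rigid} if none of its variables has a core. We will change
only the cores, so rigid needles keep their values. All short needles are
rigid. By Lemma~\ref{lem:outside}, the concatenation of the values of all rigid
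needles is $(n^6,E^2)$-flat. By Fact~\ref{fact:flat} and~\eqref{eq:large}, for
every $k\le E^2$,
\begin{equation}\label{eq:rigid}
  \text{fewer than $2^{n^2}$ words of length $k$ occur in values of rigid
  needles.}
\end{equation}

\subsection{Rewriting a Core}

Fix a core of a variable $x$. Let $w$ be its content, read in $\B_x$ from $q$
to $q'$ inside an SCC $C$. Let $U$ and $V$ be the contents of its left and
right guard. The word $U$ is read inside $C$ and has no period at most $M$, so
Lemma~\ref{lem:loops}(b) applies to every state of $C$.

Let $u_0\ne u_1$ be loops at $q$ with $|u_0|=|u_1|<4M$. The set
$\{u_0,u_1\}^{n^2}$ consists of $2^{n^2}$ loops of the same length, which is
smaller than $4n^2M\le E/4$. By~\eqref{eq:rigid}, it contains a loop $g$ that
occurs in the value of no rigid needle.

The new content of the core will contain $g$ so often that a rigid needle can
reach only a short way into it. The next lemma deals with such short
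intrusions. A word $v$ with $1\le|v|\le E$ is a \emph{left threat} if $Uv$ is a
suffix of the value of a long rigid needle. It is a \emph{right threat} if $vV$
is a prefix of such a value.

\begin{lemma}\label{lem:escape}
There are a loop $\win$ at $q$ and a word $\wout$ leading from $q$ to $q'$,
both of length at most $E/4$, such that for every word $w'$ that starts with
$\win$ and ends with $\wout$:
\begin{enumerate}
\item[\textup{(a)}] every left threat that is a prefix of $w'$ is a prefix of
$w$, and
\item[\textup{(b)}] every right threat that is a suffix of $w'$ is a suffix of
$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each needle gives at most one left threat. Indeed, if $Uv$ and $Uv'$ are
suffixes of one word and $|v|<|v'|\le E$, then $U$ has the period
$|v'|-|v|\le E$, which is impossible for a guard. So there are at most $n$ left
threats. Each one that is not a prefix of $w$ has a first position at which it
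differs from $w$. Choose $j\in\{0,\dots,n\}$ so that the interval
$J=(4Mj,\,4M(j+1)]$ contains none of these positions.

Let $s$ be the prefix of $w$ of length $4Mj$, and consider the state that the
run reaches after $s$. It has two distinct loops of the same length, smaller
than $4M$. For at least one of them, say $u$, the word $su$ is not a prefix of
$w$. Let $\win$ be $su$ followed by a shortest word leading back to $q$. Then
$|\win|\le4M(n+1)+M\le E/4$.

The first position at which $w'$ differs from $w$ lies in $J$. A prefix of $w'$
that is not a prefix of $w$ first differs from $w$ at that same position, so it
is not a left threat. This proves (a). For (b), apply the same construction to
the reversed words and the reversed automaton, starting from $q'$ and finishing
with a shortest run to $q$.
\end{proof}

For a vector $b\in\{0,1\}^{n^2}$, to be chosen later, put
\[
  h_b=(u_{b_1}g)(u_{b_2}g)\cdots(u_{b_{n^2}}g).
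\]
These words are distinct loops at $q$ of the same length, at most $n^2E/2$.
The new content of the core is
\begin{equation}\label{eq:core}
  w'=\win\;g\;h_b\;(c_1g)\cdots(c_rg)\;g^{e}\;\wout ,
\end{equation}
where the loops $c_j$ and the exponent $e$ restore the original length. We call
the interval occupied by $h_b$ the \emph{slot} of the core.

\begin{lemma}\label{lem:core}
There are loops $c_1,\dots,c_r$ at $q$ and a number $e$ such that, for every
$b$:
\begin{enumerate}
\item[\textup{(a)}] $w'$ leads from $q$ to $q'$, $|w'|=|w|$, and
$|g^e|\ge|h_b|$,
\item[\textup{(b)}] $w'$ is $(3,E^2)$-flat, and
\item[\textup{(c)}] every factor of $w'$ of length $E$ contains $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma~\ref{lem:loops} and let $d$ be the greatest common
divisor of the lengths of its words. Then $d$ divides $|\win|$, $|g|$, and
$|h_b|$. If $t$ leads from $q'$ to $q$, then $wt$ and $\wout t$ are loops at
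$q$, so $d$ also divides $|w|-|\wout|$. Hence $d$ divides
$\rho=|w|-|\win|-|h_b|-|\wout|$.

In $\mathbb Z/|g|\mathbb Z$, the lengths of the words in $G$ generate the
subgroup of multiples of $d$. Every element of this subgroup is a sum of fewer
than $|g|$ generators. So there are $c_1,\dots,c_r\in G$ with $r<|g|$ and
$\sum_j|c_j|\equiv\rho\pmod{|g|}$. The total length of the factors
of~\eqref{eq:core} other than $g^e$ is then congruent to $|w|$ modulo $|g|$. It
is at most $3E/4+n^2E/2+E^2/8\le E^2/2$. As $|w|\ge E^2$, there is an $e$ with
$|w'|=|w|$, and $|g^e|\ge E^2/2\ge|h_b|$. This proves (a).

For (b), cut $w'$ before and after $g^e$. For (c), note that $w'$ consists of
copies of $g$ that are preceded, separated, and followed by words of length at
most $E/4$, and that $|g|\le E/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flatten}}

Rewrite all cores as in~\eqref{eq:core}, each with its own words and its own
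vector $b$, and let $\sigma'$ be the resulting assignment. Whatever vectors are
chosen, $\sigma'$ is length-equivalent to $\sigma$ and agrees with it on the
pinned cells and on the guards. Moreover, $\B_x$ accepts $\sigma'(x)$, and
$\sigma'(x)$ is $(n^5,E^2)$-flat by Lemma~\ref{lem:outside}. We choose the
vectors so that each slot behaves like a fresh letter.

\begin{lemma}\label{lem:slots}
The vectors can be chosen so that, for every slot $S$ and every $i$, the
content of $S$ occurs in $\sigma'(\Hs_i)$ only at copies of $S$.
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly at random. Fix $i$, a slot $S$
of length $k\le E^2/2$, and the vectors of all other slots. Let $T_b$ be the
value of $\Hs_i$ when $S$ receives $h_b$. Call $b$ \emph{bad} if $h_b$ is the
content in $T_b$ of an interval $I$ that is not a copy of $S$.

The contents of intervals disjoint from all copies of $S$ do not depend on $b$.
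Since $T_b$ is $(n^6,E^2)$-flat, these intervals make at most $2n^6E^2$ vectors
bad.

At most $2kn\le nE^2$ intervals $I$ of length $k$ meet a copy of $S$ without
being equal to it. Each of them meets only one copy, because $|g^e|\ge k$. We
show that each makes at most one vector bad. Suppose that $I$ is the copy
shifted to the right by $s>0$ positions, and that it has the content $h_b$ in
$T_b$ and $h_{b'}$ in $T_{b'}$, where $b\ne b'$. Let $j$ be the last position at
which $h_b$ and $h_{b'}$ differ. The $j$-th position of $I$ is either the
$(j+s)$-th position of the copy or lies in no copy of $S$. In both cases $T_b$
and $T_{b'}$ agree there. So $h_b[j]=h_{b'}[j]$, a contradiction. For a shift
to the left, take the first differing position instead.

Thus at most $3n^6E^2$ of the $2^{n^2}$ vectors are bad. There are at most
$n^5$ slots and $n$ constraints, so the probability of any failure is at most
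$3n^{12}E^2/2^{n^2}$. This is smaller than $1$ by~\eqref{eq:large}.
\end{proof}

Fix such a choice. The assignment $\sigma'$ satisfies $\Reg$ and $\Psi$.
Suppose, for a contradiction, that $f=\sigma'(\N_i)$ is the content of an
interval $I$ of $\sigma'(\Hs_i)$.

\paragraph{The needle is short.}
Then $f=\sigma(\N_i)$. Since $\sigma$ is a model, $I$ meets a copy of a core of
some variable $x$. The guards are longer than $f$, so $I$ lies inside that copy
of $\sigma'(x)$. But $f\in F_x$ and $\B_x$ accepts $\sigma'(x)$, a
contradiction.

\paragraph{The needle is long and rigid.}
Again $f=\sigma(\N_i)$. Consider a copy of a core that $I$ meets, and use the
notation of~\eqref{eq:core} for that core. As $g$ does not occur in $f$,
Lemma~\ref{lem:core}(c) shows that the intersection has fewer than $E$
positions. Both $I$ and the core are longer than $E$, so the intersection is a
prefix of the core and a suffix of $I$, or the other way round. Let $v$ be its
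content. In the first case, $I$ also covers the left guard, because
$|f|\ge3E$. So $v$ is a left threat and a prefix of $w'$. By
Lemma~\ref{lem:escape}, it is a prefix of $w$. In the second case, $v$ is a
suffix of $w$ for the symmetric reason. It follows that $\sigma(\Hs_i)$ and
$\sigma'(\Hs_i)$ agree on all of $I$. Then $f$ occurs in $\sigma(\Hs_i)$, a
contradiction.

\paragraph{The needle is not rigid.}
Then $f$ contains a copy of a slot. By Lemma~\ref{lem:slots}, the occurrence
aligns this copy with a copy of the same slot in $\sigma'(\Hs_i)$. Its offset is
therefore diagonal, which contradicts Fact~\ref{fact:pin}.

\medskip
So $\sigma'$ is a model. Since $E^2\le n^{13n}$, Theorem~\ref{thm:flatten}
follows. \qed

\section{Shortening a Flat Model}\label{sec:short}

For flat values, $\nc$ is expressible in Presburger
arithmetic~\cite{notsubstring,position}. We need to control the number of
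unknowns and the size of the coefficients. The size of the formula is
irrelevant, because the decision procedure never constructs it.

\begin{theorem}\label{thm:short}
If $\varphi$ is satisfiable, then it has a model whose values have length
$2^{n^{O(1)}}$.
\end{theorem}

\begin{proof}
Take a model $\sigma$ given by Theorem~\ref{thm:flatten}, fix accepting runs of
the $\A_x$ over its values, and put $\Pi=n^{13n}$. The values consist of at
most $n^6$ non-empty pieces in total. Each piece is a prefix of an infinite word
$vvv\cdots$ with $1\le|v|\le\Pi$.

\emph{A family of assignments.}
Consider a piece that is read from $q$ to $q'$. Let $Q_e$ be the set of states
reachable from $q$ by $v^e$. Since $Q_e$ determines $Q_{e+1}$, there is a $b$
with $1\le b\le2^n$ and $Q_{e+b}=Q_e$ for all $e\ge2^n$. So, for a prefix of
$vvv\cdots$ of length at least $2^n\Pi$, whether it leads from $q$ to $q'$
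depends only on its length modulo $b|v|$. Let $\Lambda$ be $2^n\Pi$ times the
product of the numbers $b|v|$ over all pieces. Then $\Lambda=2^{n^{O(1)}}$.

Keep the pieces shorter than $\Lambda$. Write the length of every other piece
as $\rho_j+\Lambda y_j$, where $\Lambda\le\rho_j<2\Lambda$, and regard
$y_j\ge0$ as an unknown. Taking the corresponding prefixes gives an assignment
$\sigma_y$ for every vector $y$ of natural numbers. Every $\sigma_y$ satisfies
$\Reg$, and $\sigma$ is one of them.

A \emph{form} is an expression $c_0+\sum_j\Lambda c_jy_j$ with integers $c_j$.
Its residue modulo $\Lambda$ does not depend on $y$. Count the letters of the
terms as pieces too. The lengths of the variables, and the endpoints of the
pieces in $\sigma_y(\N_i)$ and $\sigma_y(\Hs_i)$, are then forms with
coefficients $2^{n^{O(1)}}$. The letter at a position is determined by the
piece that contains the position and by the residue of the position modulo
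$\Lambda$. So the statement ``$j$ is a conflict for the offset $o$'' is a
Boolean combination of congruences on $j$ and $o$ modulo $\Lambda$ and of atoms
$j\le t$ and $j\le t-o$, where the $t$ are forms.

\emph{Eliminating $j$ and $o$.}
We use Cooper's method~\cite{cooper}. Let $\chi(j)$ be a Boolean combination of
congruences modulo $\Lambda$ and of atoms $j\le s$, and suppose that it is false
for all negative $j$. If it has a solution, then it has one of the form $s+c$,
where $j\le s$ is one of its atoms and $1\le c\le\Lambda$. Indeed, if $j$ is the
least solution, then some atom distinguishes $j$ from $j-\Lambda$.

The existence of a conflict for $o$ is thus a finite disjunction, obtained by
substituting $t+c$ and $t-o+c$ for $j$. This disjunction is a Boolean
combination of congruences on $o$ and of atoms $o\le t'$ and $0\le t'$, where
the $t'$ are forms. Apply the same step to the statement ``some $o$ with
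$0\le o\le|\sigma_y(\Hs_i)|-|\sigma_y(\N_i)|$ has no conflict''. All congruences
become constants, and only atoms $0\le t''$ with forms $t''$ remain. In each of
the two steps, a new form is a difference of old forms plus a constant of
absolute value at most $\Lambda+1$. The coefficients therefore stay bounded by
$2^{n^{O(1)}}$.

\emph{A small solution.}
Conjoin the negations of these formulae, over all $i$, with $y\ge0$ and with
$\Psi$, in which the lengths are replaced by their forms. The result is a
satisfiable Boolean combination of linear inequalities with at most $n^6+n$
integer unknowns and coefficients $2^{n^{O(1)}}$. Each of its solutions gives a
model $\sigma_y$. Fix the truth values that the atoms have in one solution, and
apply Lemma~\ref{lem:ilp} to the resulting conjunction of inequalities.
\end{proof}

\section{Compressing a Model}\label{sec:compress}

\begin{theorem}\label{thm:compress}
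Let $\sigma$ be a model in which all needles have values of length at most
$L\ge1$. There is a length-equivalent model $\sigma'$ such that, for every
$x\in\X$ and $k\ge1$, the word $\sigma'(x)$ has $O(k\,n^4\log(nL))$ distinct
factors of length $k$.
\end{theorem}

If the needles were fixed words with few factors, Lemma~\ref{lem:replace} would
give the theorem at once. The difficulty is that simplifying a haystack changes
the needles that share its variables. We resolve this by splitting the
variables into two classes. Put
\[
  c=15n^2\lceil\log(n^2L)\rceil,\qquad P=9n^2+6nc+n .
\]

\subsection{Anchors}

Relative to a set $Y\subseteq\X$, a word is \emph{new} if it is a factor of no
$\sigma(y)$ with $y\in Y$. A word is \emph{rich} if, for some $k\ge1$, it has
more than $Pk$ distinct new factors of length $k$. Start with $Y=\emptyset$.
While some $x\notin Y$ has a value that is not rich relative to the current
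$Y$, add $x$ to $Y$. From now on, $Y$ is the final set, and both notions refer
to it. Every addition contributed at most $Pk$ factors of length $k$, so
\begin{equation}\label{eq:old}
  \text{at most $nPk$ words of length $k$ are not new.}
\end{equation}

For $z\notin Y$, the word $\sigma(z)$ is rich. Let $a_z$ be a shortest rich
factor of $\sigma(z)$, and let $k_z$ be a length that witnesses its richness.
Fix one occurrence of $a_z$ in $\sigma(z)$ and call it the \emph{anchor} of $z$.

\begin{lemma}\label{lem:anchor}
Let $x,z\notin Y$, possibly with $x=z$. There are at most two relative
placements of $a_x$ and $a_z$ in which they share at least $k_z$ positions and
agree on all shared positions.
\end{lemma}

\begin{proof}
The prefix of $a_z$ of length $k_z$ occurs in $a_z$ only once. Otherwise,
deleting the first letter of $a_z$ would preserve its set of factors of length
$k_z$ and give a shorter rich word. The same holds for the suffix of length
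$k_z$.

Both $a_x$ and $a_z$ are rich and have no rich proper factor, so neither is a
proper factor of the other. In a placement as in the statement, the shared part
is therefore a suffix of $a_x$ and a prefix of $a_z$, or a prefix of $a_x$ and a
suffix of $a_z$. Suppose that there are two placements of the first kind, with
shared parts $s$ and $s'$, where $k_z\le|s|<|s'|$. Both are suffixes of $a_x$,
so $s$ is a proper suffix of $s'$. Both are prefixes of $a_z$, so the prefix of
$a_z$ of length $k_z$ occurs in $a_z$ twice, a contradiction. The second kind is
symmetric.
\end{proof}

Call a needle \emph{settled} if all its variables belong to $Y$. For every
needle $\N_i$ that is not settled, choose a variable $z_i\notin Y$ occurring in
it and one copy $I_i$ of the anchor of $z_i$ in $\sigma(\N_i)$. An offset $o$ of
the $i$-th constraint is \emph{critical} if the interval $I_i+o$ shares at least
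$k_{z_i}$ positions with a copy of some anchor in $\sigma(\Hs_i)$, and the two
anchors agree on all shared positions. The haystacks contain at most $n$ copies
of anchors in total. By Lemma~\ref{lem:anchor}, there are at most $2n$ critical
offsets. Pin all of them. This pins at most $4n$ cells.

\subsection{Proof of Theorem~\ref{thm:compress}}

For $z\notin Y$, a \emph{gap} of $z$ is a maximal interval of cells of $z$ that
are neither pinned nor in the anchor. There are at most $6n$ gaps in total. Let
$F_z$ consist of the words $\sigma(\N_i)$ such that $\N_i$ is settled and $z$
occurs in $\Hs_i$. None of these words occurs in $\sigma(z)$. Fix an accepting
run of $\A_z$ over $\sigma(z)$, and replace the content of each gap of $z$
using Lemma~\ref{lem:replace} with $\A=\A_z$, $F=F_z$, and $K=L$. Leave
everything else unchanged. The resulting assignment $\sigma'$ is
length-equivalent to $\sigma$ and satisfies $\Reg$ and $\Psi$.

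\begin{claim}\label{cl:count}
Let $t$ be a haystack or a single variable, and let $k\ge1$. The intervals of
length $k$ in $\sigma'(t)$ that do not lie inside a copy of an anchor have at
most $Pk$ distinct new contents.
\end{claim}

\begin{proof}
Cut $\sigma'(t)$ into blocks: letters of $t$, values of variables from $Y$, and,
inside the other variables, anchors, gaps, and pinned cells outside anchors. One
symbol of $t$ gives at most $8n+3\le9n$ blocks. So at most $9n^2k$ intervals
cover the last position of a block.

Any other interval under consideration lies inside the value of a variable from
$Y$, in which case its content is not new, or inside a copy of a gap. By
Lemma~\ref{lem:replace}(b), the gaps together contain at most $6nck$ words of
length $k$ that do not occur in the value of a settled needle. Finally, an
occurrence of a new word in the value of a settled needle covers the last
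position of the value of one of the needle's symbols. There are at most $nk$
such occurrences. The three bounds sum to $Pk$.
\end{proof}

We show that $\sigma'$ is a model. If $\N_i$ is settled, then
$\sigma'(\N_i)=\sigma(\N_i)$, and this word belongs to $F_z$ for every
$z\notin Y$ occurring in $\Hs_i$. Transform $\sigma(\Hs_i)$ into
$\sigma'(\Hs_i)$ by replacing one copy of a gap at a time. By
Lemma~\ref{lem:replace}(a), the needle is still absent after each step.

If $\N_i$ is not settled, suppose that $\sigma'(\N_i)$ occurs in
$\sigma'(\Hs_i)$ at an offset $o$, and put $k=k_{z_i}$. Anchors are unchanged,
so the interval $I_i+o$ of $\sigma'(\Hs_i)$ has the content $a_{z_i}$. This word
has more than $Pk$ new factors of length $k$. By Claim~\ref{cl:count}, some
subinterval of $I_i+o$ of length $k$ lies inside a copy of an anchor. The two
anchors agree on their shared positions, since both occur in $\sigma'(\Hs_i)$.
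So $o$ is critical, which contradicts Fact~\ref{fact:pin}.

It remains to count the factors of $\sigma'(x)$ of length $k$.
By~\eqref{eq:old}, at most $nPk$ of them are not new. At most $Pk+1$ new ones
occur inside the anchor, because the anchor without its first letter is not
rich. By Claim~\ref{cl:count}, there are at most $Pk$ others. The total is at
most $(n+3)Pk=O(k\,n^4\log(nL))$. \qed

\section{Decision Procedure}

The transformations above serve only to bound the size of a witness. The
procedure itself is the following nondeterministic algorithm, in which $p$ is a
sufficiently large fixed polynomial.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} Input: a system $\varphi$.
\begin{enumerate}\itemsep0pt
\item For each $x\in\X$, guess an SLP of size at most $p(n)$ for $\sigma(x)$.
\item For each integer variable of $\Psi$, guess a value of at most $p(n)$ bits.
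\item Compute the lengths $|\sigma(x)|$ in binary and check $\Psi$.
\item For each $x$, check that $\A_x$ accepts $\sigma(x)$.
\item For each $i$, check that $\sigma(\N_i)$ is not a factor of
$\sigma(\Hs_i)$.
\item Accept if all checks succeed.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}[Soundness and completeness]\label{lem:correct}
Algorithm~1 has an accepting computation iff $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
The checks restate the definition of a model, which gives soundness.
Conversely, a satisfiable system has a model of length $2^{n^{O(1)}}$ by
Theorem~\ref{thm:short}. Apply Theorem~\ref{thm:compress} to this model, with
$\log L=n^{O(1)}$. By Lemma~\ref{lem:slp}(a), the values of the resulting model
have SLPs of size $n^{O(1)}$. Once their lengths are substituted into $\Psi$,
Lemma~\ref{lem:ilp} gives values of the integer variables with $n^{O(1)}$ bits.
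\end{proof}

\begin{theorem}\label{thm:main}
Satisfiability of $\bigwedge_{i=1}^m\nc(\N_i,\Hs_i)\land\Reg\land\Psi$ is
NP-complete. In particular, so is satisfiability of a single constraint
$\nc(\N,\Hs)\land\Reg$.
\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{thm:hard}. By Lemma~\ref{lem:correct}, it remains to
check that Algorithm~1 runs in polynomial time. Steps~3 and~4 compute, bottom-up
for each nonterminal, the length of its word and the Boolean transition matrix
of this word in $\A_x$. Step~5 concatenates the guessed SLPs and uses
Lemma~\ref{lem:slp}(b).
\end{proof}

\subsection{Disequalities and Other Position Constraints}

The monadic-position problem of~\cite{position} also allows the atoms
$t\ne t'$, $\neg\mathrm{Prefix}(t,t')$, $\neg\mathrm{Suffix}(t,t')$,
$x=\mathrm{str.at}(t,e)$, and $x\ne\mathrm{str.at}(t,e)$. Here $e$ is a linear
integer expression, and $\mathrm{str.at}(t,e)$ is the $e$-th letter of $t$, or
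$\epsilon$ if there is none. These atoms and $\nc$ are called \emph{position
constraints}.

\begin{theorem}\label{thm:position}
Satisfiability of $\Theta\land\Reg$, where $\Theta$ is built from position
constraints and linear constraints on lengths and integer variables using
$\land$ and $\lor$, is NP-complete.
\end{theorem}

\begin{proof}
We reduce to Theorem~\ref{thm:main} in nondeterministic polynomial time. Let
$\At(t,e,a)$ say that $t$ has the letter $a$ at position $e$, and let
$\mathit{out}$ abbreviate $e<1\lor e>|t|$. The two atoms with
$\mathrm{str.at}$ are equivalent, respectively, to
\begin{align*}
 &(\mathit{out}\land|x|=0)\lor
   \textstyle\bigvee_{a\in\Sigma}\bigl(\At(t,e,a)\land|x|=1\land\At(x,1,a)\bigr),\\
 &(\mathit{out}\land|x|>0)\lor
   \textstyle\bigvee_{a\in\Sigma}\bigl(\At(t,e,a)\land x\ne a\bigr).
\end{align*}
After this rewriting, guess a set of atoms whose conjunction makes $\Theta$
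true. With a fresh letter $\#$, replace $t\ne t'$ by $\nc(\#t\#,\#t'\#)$,
$\neg\mathrm{Prefix}(t,t')$ by $\nc(\#t,\#t')$, and
$\neg\mathrm{Suffix}(t,t')$ by $\nc(t\#,t'\#)$.

For each atom $\At(t,e,a)$, guess the symbol of $t$ that covers position $e$,
and record the guess by linear inequalities. If the symbol is a letter, compare
it with $a$. If it is a variable $x$, then the atom prescribes a letter at a
position of $x$ given by a linear expression. For each $x$, guess the order of
its prescribed positions, allowing ties only when the letters agree. Substitute
$x_0a_1x_1\cdots a_rx_r$ for $x$ everywhere, where the $a_j$ are the prescribed
letters and the $x_j$ are fresh. Add linear equations that put each $a_j$ at
its prescribed positions. Finally, guess the transitions of $\A_x$ that read
the $a_j$, and constrain each $x_j$ by a copy of $\A_x$ with the corresponding
initial and final states. Every outcome is a system of polynomial size, and the
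input is satisfiable iff some outcome is.
\end{proof}

\subsection{Adding Chain-Free Word Equations}

We use the following property of a chain-free conjunction $W$ of word
equations~\cite{chainfree,stabilization}; see also
\cite[Section~3]{position}. From $W\land\Reg$, one can compute finitely many
pairs $(\theta,\Phi')$, where $\theta$ maps variables to terms over fresh
variables and $\Phi'$ gives an NFA for each fresh variable, such that the
solutions of $W\land\Reg$ are exactly the assignments $\tau\circ\theta$ with
$\tau$ satisfying $\Phi'$. Substituting each $\theta$ into the remaining
constraints and applying Theorem~\ref{thm:position} gives the following result.
The case of one $\nc$ constraint and no lengths is in~\cite{source}.

\begin{theorem}\label{thm:chainfree}
Satisfiability of $W\land\Theta\land\Reg$, where $W$ is a chain-free
conjunction of word equations and $\Theta$ is as in
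Theorem~\ref{thm:position}, is decidable.
\end{theorem}

For unrestricted $W$, a recent preprint of Gambhir~\cite{gambhir} shows
undecidability already with length constraints alone.

\section{Future Work}

Our transformations preserve lengths, but not the numbers of occurrences of
individual letters. Counting letters leads outside linear arithmetic. For
$x\in a^+$ and $z\in\{a,b\}^*$, the constraint $\nc(x,z)$ has a model in which
$|x|=p$ and $z$ contains $r$ letters $a$ and $s$ letters $b$ exactly when
$r\le(p-1)(s+1)$. We do not know whether this extension is decidable.

Theorem~\ref{thm:main} assumes one automaton per variable, as
do~\cite{position,source}. With several automata per variable, the problem
contains NFA intersection and is \textsc{PSpace}-hard, while the product
construction and Theorem~\ref{thm:main} place it in \textsc{NExpTime}. We leave
its exact complexity open. Finally, the polynomials in our bounds have large
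degrees, and a practical procedure would need to find cores and anchors on
demand.

\begin{thebibliography}{99}

\bibitem{notsubstring}
P.~A. Abdulla, M.~F. Atig, Y.-F. Chen, B.~P. Diep, L.~Hol\'ik, D.~Hu,
W.-L. Tsai, Z.~Wu, and D.-D. Yen.
Solving not-substring constraint with flat abstraction.
In \emph{APLAS 2021}, pages 305--320. Springer, 2021.

\bibitem{chainfree}
P.~A. Abdulla, M.~F. Atig, B.~P. Diep, L.~Hol\'ik, and P.~Jank\r{u}.
Chain-free string constraints.
In \emph{ATVA 2019}, LNCS 11781, pages 277--293. Springer, 2019.

\bibitem{ac}
A.~V. Aho and M.~J. Corasick.
Efficient string matching: An aid to bibliographic search.
\emph{Commun. ACM}, 18(6):333--340, 1975.

\bibitem{stabilization}
Y.-F. Chen, D.~Chocholat\'y, V.~Havlena, L.~Hol\'ik, O.~Leng\'al, and
J.~S\'i\v{c}.
Solving string constraints with lengths by stabilization.
\emph{Proc. ACM Program. Lang.}, 7(OOPSLA2):2112--2141, 2023.

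\bibitem{position}
Y.-F. Chen, V.~Havlena, M.~He\v{c}ko, L.~Hol\'ik, and O.~Leng\'al.
A uniform framework for handling position constraints in string solving.
\emph{Proc. ACM Program. Lang.}, 9(PLDI), article 169, 2025.
arXiv:2504.07033.

\bibitem{cooper}
D.~C. Cooper.
Theorem proving in arithmetic without multiplication.
\emph{Machine Intelligence}, 7:91--99, 1972.

\bibitem{es}
F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
\emph{Oper. Res. Lett.}, 34(5):564--568, 2006.

\bibitem{gambhir}
S.~Gambhir.
Satisfiability of word equations with length constraints is undecidable.
arXiv:2612.13897, 2026.

\bibitem{source}
V.~Havlena, M.~He\v{c}ko, L.~Hol\'ik, and O.~Leng\'al.
Negated string containment is decidable.
In \emph{MFCS 2025}, LIPIcs 345, pages 56:1--56:20, 2025.
arXiv:2506.22061.

\bibitem{jez}
A.~Je\.z.
Faster fully compressed pattern matching by recompression.
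\emph{ACM Trans. Algorithms}, 11(3), article 20, 2015.

\bibitem{krs}
M.~Karpinski, W.~Rytter, and A.~Shinohara.
An efficient pattern-matching algorithm for strings with short descriptions.
\emph{Nordic J. Comput.}, 4(2):172--186, 1997.

\bibitem{knp}
T.~Kociumaka, G.~Navarro, and N.~Prezza.
Toward a definitive compressibility measure for repetitive sequences.
\emph{IEEE Trans. Inf. Theory}, 69(4):2074--2092, 2023.
arXiv:1910.02151.

\bibitem{lothaire}
M.~Lothaire.
\emph{Algebraic Combinatorics on Words}.
Cambridge University Press, 2002.

\bibitem{pr}
W.~Plandowski and W.~Rytter.
Application of Lempel--Ziv encodings to the solution of word equations.
In \emph{ICALP 1998}, LNCS 1443, pages 731--742. Springer, 1998.

\bibitem{rrrs}
S.~Raskhodnikova, D.~Ron, R.~Rubinfeld, and A.~Smith.
Sublinear algorithms for approximating string compressibility.
\emph{Algorithmica}, 65(3):685--709, 2013.

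\bibitem{schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The claim is trivial if $|w|\le2E$. Otherwise, consider two intervals of length
$2E$ that start at consecutive positions, and let $p,p'\le E$ be the least
periods of their contents. The common part has length $2E-1\ge p+p'-1$. By
Lemma~\ref{lem:fw} and the remark after it, both contents have the period
$\gcd(p,p')$, so $p=p'$. Hence all factors of length $2E$ have one common period
$p\le E$. Any two positions at distance $p$ lie in such a factor, so $p$ is a
period of $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
Let $d$ be the greatest common divisor in question. For each state $s$ of $C$,
fix shortest words $p_s$ and $t_s$ leading from $q$ to $s$ and from $s$ to $q$.
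Both are shorter than $M$. For an $a$-transition from $s$ to $s'$ inside $C$,
the words $p_sat_{s'}$ and $p_{s'}t_{s'}$ belong to $G\cup\{\epsilon\}$. Hence
\begin{equation}\label{eq:phase}
  |p_{s'}|\equiv|p_s|+1\pmod d .
\end{equation}
Summing~\eqref{eq:phase} along a run from $q$ to $q$ gives (a).

For (b), if some $u,v\in G$ satisfy $uv\ne vu$, then $uv$ and $vu$ are the
required loops. Otherwise the words of $G$ commute pairwise, so they are powers
of one word $\alpha$~\cite{lothaire}. Its length divides $d$, and it is at most
$M$ because $q$ lies on a simple cycle. Since $p_sat_{s'}$ is a power of
$\alpha$, the letter $a$ is determined by $|p_s|$ modulo $|\alpha|$.
By~\eqref{eq:phase}, every word read inside $C$ has the period $|\alpha|$,
contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
We use the exchange argument of Eisenbrand and Shmonin~\cite{es}. Consider all
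expressions $\pi_0\gamma_1^{e_1}\pi_1\cdots\gamma_r^{e_r}\pi_r$ for runs with the
given endpoints and length, where the $\pi_j$ are arbitrary runs, the
$\gamma_j$ are simple cycles, and $e_j\ge1$. One such expression has $r=0$.
Choose one that minimizes $\sum_j|\pi_j|$ and, subject to this, minimizes $r$.

Every $\pi_j$ is a simple path. Otherwise it contains a simple cycle as a
contiguous part, and making this cycle a new $\gamma$ decreases the sum.

Suppose that two different subsets $I,J\subseteq\{1,\dots,r\}$ satisfy
$\sum_{j\in I}|\gamma_j|=\sum_{j\in J}|\gamma_j|$. After removing their
intersection, they are disjoint and non-empty. Subtract $\min_{j\in I}e_j$ from
the exponents indexed by $I$ and add it to those indexed by $J$. The length of
the run and $\sum_j|\pi_j|$ are unchanged, and at least one cycle disappears.
This contradicts the choice of $r$.

So the $2^r$ subset sums are distinct. In particular, the lengths
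$|\gamma_j|\le M$ are distinct, so $r\le M$ and every sum is at most $M^2$.
Hence $2^r\le M^2+1$, and $r\le1+2\log M$.
\end{proof}

\end{document}
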